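# The coincidence problem for computable functionals over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Escardó and Simpson asked whether the extensional and the intensional representations of the reals lead to the same total functionals of finite type. For the full continuous hierarchies, Schröder showed that they do not. We prove that for the hereditarily computable hierarchies they do, at every type, and that programs can be translated effectively in both directions. More generally, the two hierarchies built over a Turing ideal coincide if and only if the ideal is not closed under the Turing jump. We also construct a computable functional of type 3 that belongs to the full intensional hierarchy if and only if there is a non-constructible real.

## 1. Introduction

A program may treat a real number as an abstract datum approximated by intervals, as in Escardó's Real PCF [5], or as a stream of signed digits. The first representation is called *extensional*, since any two descriptions of one real are compatible. The second is called *intensional*, since one real has many incompatible descriptions. Each gives a typed hierarchy of domains. By isolating the hereditarily total objects and identifying equivalent ones, we obtain two hierarchies of total functionals over the reals.

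The *coincidence problem* of Bauer, Escardó and Simpson [1] asks whether these hierarchies are equal. They proved equality up to type 2. Normann [11] showed that the general problem is equivalent to a question about the dimension of the Kleene–Kreisel spaces. Schröder [12] answered that question and concluded that the hierarchies differ from type 3 on.

*Does this settle the comparison of the two styles of programming?*

It does so for one notion of totality. In the hierarchies above, a program is total if it terminates on all total inputs, computable or not. Inside a programming language, however, a program only meets inputs that are themselves programs. If we demand termination on these inputs only, and do so at every type, we get the *hereditarily computable* hierarchies. Over $\mathbb N$, this is the distinction between the Kleene–Kreisel functionals and the hereditarily effective operations; see Longley [8]. Schröder's argument does not apply to these hierarchies, because the input that defeats a given program is obtained as a limit, with no computable rate of convergence provided.

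We will show that the answer is reversed for programs, and we will identify the exact reason. Let $M$ be a Turing ideal. Write $Ct^E_M(\sigma)$ and $Ct^I_M(\sigma)$ for the extensional and intensional functionals of type $\sigma$ when only objects enumerable in $M$ are admitted at each type. The case $M=\mathbb N^{\mathbb N}$ is the one studied in [1, 11, 12].

**Theorem 1.1.** *For every Turing ideal $M$ the following are equivalent:*

1. *$Ct^E_M(\sigma)=Ct^I_M(\sigma)$ for all finite types $\sigma$.*
2. *$Ct^E_M(3)=Ct^I_M(3)$.*
3. *$M$ is not closed under the Turing jump.*

*If $Z\in M$ and $Z'\notin M$, then at each type there are $Z$-computable translations between the two representations.*

**Theorem 1.2.** *The hereditarily computable extensional and intensional hierarchies coincide at all finite types. Both are equal to the hierarchy of hereditarily effective operations over the computable reals. At each type, indices for any of the three can be translated effectively into indices for the others.*

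Thus the notion of a hereditarily computable total functional over the reals is the same whether the data are intervals, digit streams or program texts.

The idea of the proof is as follows. The value of an extensional functional is the limit of a sequence of rationals that a stream program can compute. The program can also find a modulus of convergence. The difficulty is that this modulus depends on how the input happens to be enumerated, while the output digits must not. We therefore keep a guess at the limit, and revise it only when the sequence moves away from it by more than some tolerance. The final guess does not involve the modulus. With the modulus we can recognize the guess as final, unless the limit lies exactly at the edge of the tolerance. If the tolerance increases to a Specker number [13], this never happens.

In the full hierarchies one may still ask which individual programs can be translated. Normann [11, Section 6] raised the possibility that the coincidence problem is sensitive to forcing. Although the global problem was decided in ZFC, this possibility is realized for a single program.

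**Theorem 1.3.** *Let $M=\mathbb N^{\mathbb N}$. There is a computable $F^*\in Ct^E_M(3)$ such that, for every $z\in\mathbb N^{\mathbb N}$, $z$ computes an intensional representative of $F^*$ if and only if $z$ is not constructible. In particular, the statement $F^*\in Ct^I_M(3)$ is false in $L$ and becomes true when a Cohen real is added.*

### Organization

Section 2 defines the hierarchies. Section 3 proves versions of Normann's density theorem and approximation lemma that hold over every Turing ideal. Section 4 contains the main construction, and proves Theorem 1.2 and the positive part of Theorem 1.1. Section 5 proves the converse by adapting Schröder's argument. Theorem 1.3 is proved in Section 6, and Section 7 discusses some further problems.

## 2. Background

We assume familiarity with effectively given Scott domains [14]. The *types* are $0$, the type of the reals, and $\sigma=(\sigma_1,\dots,\sigma_r)\to0$, also written $\vec\sigma\to0$. We regard $0$ as the case $r=0$. Up to currying, these are all the simple types over the reals. The pure type $k+1$ is $(k)\to0$.

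**Definition 2.1.** Let $E(0)$ be the ideal completion of the set consisting of $\mathbb R$ and the closed intervals with rational endpoints, ordered by reverse inclusion.

Let $I(0)$ consist of the empty sequence and all finite and infinite sequences $ab_1b_2\cdots$ with $a\in\mathbb Z$ and $b_i\in\{-1,0,1\}$, ordered by extension. The infinite sequences are called *streams*.

For $D\in\{E,I\}$, let $D(\vec\sigma)=D(\sigma_1)\times\dots\times D(\sigma_r)$, and let $D(\vec\sigma\to0)$ be the domain of continuous maps from $D(\vec\sigma)$ to $D(0)$.

Compact elements are coded by numbers. On compacts, order and consistency are decidable, and joins and application are computable. We will use three standard facts.

- In $E(0)$ and in $I(0)$, a pairwise consistent set of compacts has a join.
- If $x$ is inconsistent with a compact $p$, then so is some compact below $x$.
- Compacts $p,p'\in E(\vec\sigma\to0)$ are inconsistent if and only if $p(q)\cap p'(q)=\emptyset$ for some compact $q\in E(\vec\sigma)$.

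A *Turing ideal* is a nonempty set $M\subseteq\mathbb N^{\mathbb N}$ that contains everything computable from finitely many of its members. Sets of numbers and sequences of finite objects are identified with their codes.

A *Cauchy name* of a real $x$ is a sequence of rationals with $|\rho_k-x|\le2^{-k}$ for all $k$. The reals with a Cauchy name in $M$ form a field $\mathbb R_M$. A *modulus* for a convergent sequence $a$ is a function $\mu$ such that $|a_n-\lim a|\le2^{-k}$ whenever $n\ge\mu(k)$.

A *name* of an element $x$ of a domain is a sequence of compacts with join $x$. A name of $x(y)$ can be computed from names of $x$ and $y$.

**Definition 2.2.** Fix a Turing ideal $M$. Only elements with a name in $M$ will be called total. For these, we define totality and the *value* $[x]$ by recursion on the type.

- $x\in E(0)$ is total if its intervals have exactly one common point, and $[x]$ is that point.
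- $x\in I(0)$ is total if it is a stream $ab_1b_2\cdots$, and $[x]=a+\sum_i b_i2^{-i}$.
- $x\in D(\vec\sigma\to0)$ is total if $x(y)$ is total for every total $y\in D(\vec\sigma)$, and $[x(y)]$ depends only on $[y]$. Then $[x]$ is the function $[y]\mapsto[x(y)]$.

Tuples are treated coordinatewise. We let $Ct^D_M(\sigma)$ be the set of values of total elements of $D(\sigma)$. If $[x]=\xi$, we say that $x$ *represents* $\xi$, and we call any name of $x$ in $M$ a *$D$-name* of $\xi$.

We usually omit $M$ from the notation. The hereditarily computable hierarchies are obtained when $M$ is the set of computable functions.

Both $Ct^E(0)$ and $Ct^I(0)$ equal $\mathbb R_M$, and $E$-names, $I$-names and Cauchy names of reals can be computed from each other. We fix one algorithm that converts Cauchy names into streams.

Totality is upwards closed: if $x$ is total, $x\sqsubseteq x'$ and $x'$ has a name in $M$, then $x'$ is total and $[x']=[x]$. This is clear at type $0$, and follows pointwise at the other types. In particular, it applies to $x'=x\sqcup p$ when $p$ is a compact consistent with $x$.

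An algorithm operating on names may give different outputs for different names of the same element. The next lemma tells us when such an algorithm defines an element of a domain. The method is Normann's; see [10] and the appendix of [11].

**Lemma 2.3.** *Let $D\in\{E,I\}$, let $\varphi:Ct^D(\vec\sigma)\to\mathbb R$ and let $\gamma\in M$. Suppose that an algorithm computes a Cauchy name of $\varphi([x])$ from $\gamma$ and any name in $M$ of any total $x\in D(\vec\sigma)$. If $D=I$, suppose also that this Cauchy name depends only on $x$, and not on the name of $x$.*

*Then $\varphi\in Ct^D(\vec\sigma\to0)$, and a name of a representative $g$ of $\varphi$ can be computed uniformly from $\gamma$ and the algorithm, independently of $M$. If $D=I$, then $g(x)$ is the stream obtained from the given Cauchy name.*

*Proof.* Convert the output into a name of a total element of $D(0)$. The elements obtained from two names of the same total $x$ are consistent. For $D=E$ they have the same value, and for $D=I$ they are equal.

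Using $\gamma$, enumerate the pair $(\bot,\bot)$ and all pairs $(p,b)$ such that the algorithm outputs the compact $b$ after reading only some finite sequence of compacts with join $p$. Call these pairs $(p_i,b_i)$. Any finite sequence of compacts below a total $x$ extends to a name of $x$ in $M$. Hence

$$x\text{ total and }p_i,p_j\sqsubseteq x\quad\Longrightarrow\quad b_i\text{ and }b_j\text{ are consistent}.\tag{1}$$

Call $(q,j)$ *good* if $q\sqsupseteq p_j$ is compact, and $q$ is inconsistent with $p_i$ for every $i<j$ such that $b_i$ is inconsistent with $b_j$. If $(q,j)$ and $(q',j')$ are good and $q,q'$ are consistent, then $b_j,b_{j'}$ are consistent. So

$$g(x)=\bigsqcup\{b_j: (q,j)\text{ is good for some }q\sqsubseteq x\}$$

defines a continuous map, with a name computable from $\gamma$.

Let $x$ be total and $p_j\sqsubseteq x$. If $b_i$ is inconsistent with $b_j$, then $p_i$ is inconsistent with $x$, since otherwise $x\sqcup p_i$ would contradict (1). There are only finitely many $i<j$, so $(q,j)$ is good for some $q\sqsubseteq x$. Thus $g(x)$ lies above every output of the algorithm on a name of $x$. The lemma follows by upwards closure. ∎

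## 3. Density and approximation

In this section $M$ is arbitrary, and we work in the extensional hierarchy. Part (a) of the next lemma is Normann's density theorem [10]. We give a proof because we need it over every $M$.

**Definition 3.1.** A functional $\xi\in Ct^E(\sigma)$ *satisfies* a compact $p\in E(\sigma)$ if some representative of $\xi$ lies above $p$.

**Lemma 3.2.** *Let $\sigma=\vec\sigma\to0$.*

*(a) Every compact $p\in E(\sigma)$ has a total extension $d(p)$, with a name computable uniformly from $p$.*

*(b) For compact $q\in E(\vec\sigma)$, put $\delta_q=[d(q)]$, where $d$ acts coordinatewise. For $\xi\in Ct^E(\sigma)$ and compact $p\in E(\sigma)$, the following are equivalent:*

- *(i) $\xi$ satisfies $p$.*
- *(ii) $\xi(\delta_q)\in p(q)$ for all compact $q\in E(\vec\sigma)$.*
- *(iii) Every representative of $\xi$ is consistent with $p$.*

When $\sigma=0$, the only $q$ is the empty tuple, and (ii) says that $\xi\in p$.

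*Proof.* We use induction on $\sigma$, and prove (b) first.

If $x\sqsupseteq p$ represents $\xi$, then $x(d(q))\sqsupseteq p(q)$. So (i) implies (ii).

Suppose that a representative $x$ of $\xi$ is inconsistent with $p$. Then there are compacts $p'\sqsubseteq x$ and $q$ with $p(q)\cap p'(q)=\emptyset$. Since $\xi(\delta_q)\in p'(q)$, (ii) fails. So (ii) implies (iii).

Finally, (iii) implies (i), because $x\sqcup p$ represents $\xi$ whenever $x$ does.

We turn to (a). For $\sigma=0$, choose a rational in $p$, and let $d(p)$ be the ideal of all intervals containing it. At other types, let $d(\bot)$ be constant and total. It remains to consider

$$p=\bigsqcup_{i<m}\big(q_i\mapsto[l_i,u_i]\big),\qquad m\geq 1.$$

For each pair $i,j$ with $q_i,q_j$ inconsistent, find a coordinate $c$ and a compact tuple $w$ such that the intervals $K=q_{i,c}(w)$ and $K'=q_{j,c}(w)$ are disjoint. For $\eta\in Ct^E(\vec\sigma)$, put

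$$\theta_{ij}(\eta)=\operatorname{dist}(\eta_c(\delta_w),K)\,/\,\operatorname{dist}(K,K').$$

By (b) at type $\sigma_c$, we have $\theta_{ij}(\eta)=0$ if $\eta$ satisfies $q_i$, and $\theta_{ij}(\eta)\ge1$ if $\eta$ satisfies $q_j$. For consistent pairs put $\theta_{ij}=0$. Let $N=\max_i u_i-\min_i l_i$ and

$$f(\eta)=\max_{i<m}\Big(l_i-N\sum_{j<m}\theta_{ij}(\eta)\Big).$$

Suppose that $\eta$ satisfies $q_j$. Then the $j$-th term of the maximum is $l_j$. If $q_i$ is consistent with $q_j$, the $i$-th term is at most $l_i\le u_j$. If not, it is at most $l_i-N\le u_j$. Hence $f(\eta)\in[l_j,u_j]$.

It follows that $f(\delta_q)\in p(q)$ for all $q$. By Lemma 2.3, $f$ has a representative $g$ computable from $p$. By (b), $g$ is consistent with $p$. Let $d(p)=g\sqcup p$. ∎

A *test* for $\vec\sigma$ is a pair $\tau=(c,w)$, where $1\le c\le r$ and $w$ is a compact tuple of arguments for $E(\sigma_c)$. For $\xi\in Ct^E(\vec\sigma)$ and compact $p\in E(\vec\sigma)$, put

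$$\tau(\xi)=\xi_c(\delta_w),\qquad \tau(p)=p_c(w).$$

Enumerate the tests as $\tau_0,\tau_1,\dots$, with repetitions if necessary. By Lemma 3.2, $\xi$ satisfies $p$ if and only if $\tau_j(\xi)\in\tau_j(p)$ for all $j$.

A *record* of $\xi$ is a sequence $y=(y_j)_j$ of streams, belonging to $M$, with $[y_j]=\tau_j(\xi)$ for all $j$.

The next lemma is an effective relative of the approximation lemma in [11]. What matters is which data are used in each of its two parts.

**Lemma 3.3.** *Let $\gamma$ be an $E$-name of $\varphi\in Ct^E(\vec\sigma\to0)$, and let $y$ be a record of $\xi\in Ct^E(\vec\sigma)$.*

*(a) From $\gamma$ and $y$ alone, we can compute a sequence $a$ of rationals converging to $\varphi(\xi)$.*

*(b) From $\gamma$, $y$ and any $E$-name of $\xi$, we can compute a modulus for $a$.*

*Proof.* Let $g$ be the element named by $\gamma$. Using $\gamma$, enumerate all pairs $(p_i,J_i)$ of compacts with $J_i\sqsubseteq g(p_i)$.

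Say that $i$ is *refuted at stage $n$* if, for some $j\le n$, the interval determined by the first $n+1$ symbols of $y_j$ is disjoint from $\tau_j(p_i)$. This is decidable from $\gamma$ and $y$, and it persists at later stages. Since the intervals $\tau_j(p_i)$ are closed, $i$ is never refuted exactly when $\xi$ satisfies $p_i$. In that case $\varphi(\xi)\in J_i$.

Let $U_n$ be the set of $i\le n$ that are not refuted at stage $n$. Let $m\le n+1$ be maximal such that

$$\bigcap\{J_i:i\in U_n,\ i<m\}\ne\emptyset,$$

where the empty intersection is $\mathbb R$. Let $a_n$ be the point of least absolute value in this intersection.

Now suppose we are given $k$ and a name of a representative $x$ of $\xi$. Since $g(x)$ is total, we can find $s$ such that $p_s\sqsubseteq x$ and $J_s$ has length at most $2^{-k}$. This $s$ is never refuted. Next, search for $n_0\ge s$ such that

$$\bigcap\{J_i:i\in U_{n_0},\ i\le s\}\neq\emptyset.$$

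The search terminates, because from some stage on all the surviving $J_i$ with $i\le s$ contain $\varphi(\xi)$.

For every $n\ge n_0$, the number $m$ used to define $a_n$ exceeds $s$. Thus $a_n\in J_s$, and $|a_n-\varphi(\xi)|\le2^{-k}$. This proves both parts. ∎

## 4. The coincidence theorem

### 4.1. Computing a limit independently of its modulus

Let $1\le t_0\le t_1\le\cdots$ be rationals with limit $t\le2$. Call a real *$t$-exceptional* if it has the form $\rho+\rho't$, with $\rho,\rho'$ rational and $\rho'\ne0$.

For a convergent sequence $a$ of rationals and a rational $\varepsilon>0$, define a sequence of *guesses* by $b_0=a_0$ and

$$b_{n+1}=\begin{cases}b_n&\text{if }|a_{n+1}-b_n|\le\varepsilon t_{n+1},\\ a_{n+1}&\text{otherwise.}\end{cases}$$

**Lemma 4.1.** *(a) The guesses are eventually constant, and their final value $b(a,\varepsilon)$ is within $2\varepsilon$ of $\lim a$.*

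*(b) If $\lim a$ is not $t$-exceptional, then $b(a,\varepsilon)$ can be computed uniformly from $(t_n)_n$, $a$, $\varepsilon$ and any modulus for $a$.*

*Proof.* Let $x=\lim a$. Choose $N$ such that $|a_n-a_{n'}|\le\varepsilon$ for all $n,n'\ge N$. If the guess is reset at a stage $n\ge N$, it is never reset again. So it has a final value $b$. By construction $|a_n-b_n|\le\varepsilon t_n$ for all $n$, so $|x-b|\le\varepsilon t$. This proves (a).

If $x$ is not $t$-exceptional, the inequality is strict: $|x-b|<\varepsilon t$. Given a modulus $\mu$, search for $k$ and $n\ge\mu(k)$ such that

$$|a_n-b_n|+2^{1-k}\le\varepsilon t_n.\tag{2}$$

The search succeeds, because $|a_n-b_n|$ tends to $|x-b|$ while $\varepsilon t_n$ tends to $\varepsilon t$.

If (2) holds, then for every $n'>n$,

$$|a_{n'}-b_n|\le|a_n-b_n|+2^{1-k}\le\varepsilon t_{n'}.$$

So no later reset takes place, and $b_n=b$. ∎

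The modulus is used to find $b(a,\varepsilon)$, but it plays no part in its definition. Thus, when $\lim a$ is not $t$-exceptional, we can compute a Cauchy name $k\mapsto b(a,2^{-k-1})$ of $\lim a$ that does not depend on the modulus supplied.

### 4.2. The translations

**Theorem 4.2.** *Suppose that $Z\in M$ and $Z'\notin M$. Then $Ct^E_M(\sigma)=Ct^I_M(\sigma)$ for every type $\sigma$. There are $Z$-computable procedures, depending only on $\sigma$ and $Z$, that convert $E$-names into $I$-names of the same functional, and conversely.*

*Proof.* Let

$$t=1+\sum_{i\in Z'}4^{-i-1}.$$

A $Z$-computable enumeration of $Z'$ gives a $Z$-computable sequence $(t_n)_n$ as in Section 4.1. Every Cauchy name of $t$ computes $Z'$, so $t\notin\mathbb R_M$. Since $\mathbb R_M$ is a field, none of its elements is $t$-exceptional.

We use induction on the type. Type $0$ is clear. Let $\sigma=\vec\sigma\to0$, and assume the theorem for all types occurring in $\vec\sigma$. In particular, $Ct^E(\vec\sigma)=Ct^I(\vec\sigma)$.

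*From $I$ to $E$.* Let $\gamma$ be an $I$-name of $\varphi$. Given an $E$-name of $\xi$, convert it into an $I$-name, apply the element named by $\gamma$, and read off a Cauchy name of $\varphi(\xi)$. By Lemma 2.3, $\varphi$ has an $E$-name computable uniformly from $\gamma$ and $Z$.

*From $E$ to $I$.* Let $\gamma$ be an $E$-name of $\varphi$. For each test $(c,w)$, convert the computable name of $d(w)$ into an $I$-name of $\delta_w$. Let $d^I(w)$ be the total tuple named by the result. These tuples are fixed once and for all, and their names are uniformly $Z$-computable.

Let $x\in I(\vec\sigma)$ be total, and let $\xi=[x]$. Given a name $\alpha\in M$ of $x$, we proceed as follows.

1. For each test $\tau_j=(c,w)$, compute the stream $y_j=x_c(d^I(w))$. This gives a record $y$ of $\xi$. It is computed from $\alpha$, but it depends only on $x$.
2. From $\gamma$ and $y$, compute the sequence $a$ of Lemma 3.3(a). It converges to $\varphi(\xi)\in\mathbb R_M$.
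3. Convert $\alpha$ into an $E$-name of $\xi$, and compute a modulus for $a$ by Lemma 3.3(b).
4. Use this modulus and Lemma 4.1 to compute the Cauchy name $k\mapsto b(a,2^{-k-1})$ of $\varphi(\xi)$.

The modulus may depend on $\alpha$. The output depends only on $a$, and hence only on $x$. By Lemma 2.3, $\varphi$ has an $I$-name computable uniformly from $\gamma$ and $Z$. ∎

**Remark 4.3.** Some of the translations are computable for every $M$. At type 1, the argument $x$ is itself a stream. From any name of $x$ we can compute its canonical name, the sequence of its initial segments, and then work with that name alone. So the translation from $E$ to $I$ at type 1 follows directly from Lemma 2.3. The translation from $I$ to $E$ uses only the opposite translation at the argument types. It is therefore computable at types 1 and 2.

### 4.3. Effective operations

In this subsection, $M$ is the set of computable functions.

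Let $Op(0)$ be the set of computable reals, indexed by the indices of their Cauchy names. A function

$$F:Op(\sigma_1)\times\dots\times Op(\sigma_r)\to Op(0)$$

belongs to $Op(\vec\sigma\to0)$ if some partial computable function sends all indices of any arguments to an index of the value. An index of such a function is an *index* of $F$. These are the hereditarily effective operations over the reals. Equivalently, they are the finite types over the real numbers in the effective topos.

*Proof of Theorem 1.2.* Theorem 4.2 applies with $Z=\emptyset$. It remains to prove that $Op(\sigma)=Ct^E(\sigma)$, with effective translations. This is the argument of Kreisel, Lacombe and Shoenfield [7] and Ceitin [3]; for its use in domain theory see Berger [2].

We use induction on $\sigma$. Type $0$ is clear, and at the other types an index of an $E$-name gives an index for $Op(\sigma)$ by the induction hypothesis.

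Conversely, let $F\in Op(\vec\sigma\to0)$. Say that $e$ is an index of $x\in E(\vec\sigma)$ if $W_e$ is a set of compacts with join $x$. From an index of $F$ and the induction hypothesis, we get a partial computable rational-valued $f$ such that

$$|f(e,k)-F([x])|\le2^{-k}$$

whenever $e$ is an index of a total $x$. In particular, $F(\delta_q)$ is computable uniformly in $q$.

By the recursion theorem, we obtain $e^*=e^*(e,k)$ such that $W_{e^*}$ is enumerated as follows.

- Copy $W_e$ until $f(e,k)$ and $f(e^*,k)$ have converged to values $v$ and $v^*$ with $|v-v^*|\le2^{1-k}$. Then stop copying.
- If the compacts copied so far have a join $p$, call the triple $(p,v,k)$ *accepted*, and search for a compact $q\sqsupseteq p$ with $|F(\delta_q)-v|>3\cdot2^{-k}$.
- If such a $q$ is found, enumerate all compacts below $d(q)$.

The search never succeeds. If it did, $e^*$ would be an index of $d(q)$, and we would have $|F(\delta_q)-v^*|\le2^{-k}$, a contradiction. So every accepted triple satisfies

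$$|F(\delta_q)-v|\le3\cdot2^{-k}\quad\text{for all compact }q\sqsupseteq p.\tag{3}$$

If $e$ is an index of a total $x$, the copying must stop. Otherwise $e^*$ would also be an index of $x$, and the condition for stopping would be met. Thus for every $k$ there is an accepted $(p,v,k)$ with $p\sqsubseteq x$ and $|F([x])-v|\le2^{-k}$.

Now let $(p,v,k)$ be any accepted triple, and let $x\sqsupseteq p$ be total. For any $k'$, choose an accepted $(p',v',k')$ with $p'\sqsubseteq x$ and $|F([x])-v'|\le2^{-k'}$. Applying (3) to both triples with $q=p\sqcup p'$ gives

$$|F([x])-v|\le3\cdot2^{-k}+4\cdot2^{-k'}.$$

As $k'$ is arbitrary, $|F([x])-v|\le3\cdot2^{-k}$.

The accepted triples are computably enumerable. So we can compute a Cauchy name of $F([x])$ from any name of $x$. By Lemma 2.3, we obtain an $E$-name of $F$, uniformly in the index of $F$. ∎

## 5. Ideals closed under the jump

We now prove the converse of Theorem 4.2. The ideas of using a countable metric fan and a variant of Erdős's space [4] are due to Schröder [12]. We work directly with an explicit functional over the reals, so that we can keep track of the oracles involved.

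Fix a computable bijection $\langle m,n\rangle$ from the pairs $m<n$ onto the positive integers. For $i=\langle m,n\rangle$, let $u_{m,n}:\mathbb R\to\mathbb R$ be the tent function with support $[2^{-i-1},2^{-i+1}]$ and peak value $2^{-m}$ at $2^{-i}$. Write $\mathbf 0$ for the zero function, and put $\hat\xi(u)=\xi(u)-\xi(\mathbf 0)$.

For $\xi\in Ct^E(2)$, define $h_0(\xi)=0$ and

$$h_n(\xi)=\min_{m<n}\big(h_m(\xi)+|\hat\xi(u_{m,n})|\big),\qquad H_n(\xi)=\max_{m\le n}h_m(\xi),\qquad F(\xi)=\lim_n H_n(\xi).$$

**Lemma 5.1.** *For every $M$, a modulus for $(H_n(\xi))_n$ can be computed from an $E$-name of $\xi$. Consequently $F\in Ct^E_M(3)$, and $F$ has a computable $E$-name.*

*Proof.* Let $o_l\in E(1)$ be the constant map with value $[-2^{-l},2^{-l}]$. The join of the $o_l$ represents $\mathbf 0$. So, given $k$ and a name of a representative $x$ of $\xi$, we can find $l$ and an interval $J\sqsubseteq x(o_l)$ of length at most $2^{-k}$.

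By Lemma 3.2(b), $\mathbf 0$ and all the $u_{l,n}$ satisfy $o_l$. Thus $|\hat\xi(u_{l,n})|\le2^{-k}$, and so $h_n(\xi)\le h_l(\xi)+2^{-k}$, for all $n>l$. It follows that $0\le F(\xi)-H_l(\xi)\le2^{-k}$. Now apply Lemma 2.3. ∎

Let $A$ be the set of bounded, nondecreasing sequences $a$ with $a_0=0$ and $2^na_n\in\mathbb N$ for all $n$. Let $\theta(s)=\max(0,\min(1,2s-1))$. For $a\in A$, put

$$\xi_a(u)=\sup_{m<n}\ (a_n-a_m)\,\theta\Big(2^m\big(u(2^{-\langle m,n\rangle})-u(0)\big)\Big).$$

Then $\xi_a(\mathbf 0)=0$ and $\xi_a(u_{m,n})=a_n-a_m$. Hence $h_n(\xi_a)=a_n$ and $F(\xi_a)=\lim a$.

**Lemma 5.2.** *From $a\in A\cap M$ and a modulus $\mu\in M$ for $a$, we can compute a name of a total $j(a,\mu)\in I(2)$ representing $\xi_a$. The values of $j(a,\mu)$ on total arguments do not depend on $\mu$.*

*Proof.* Let $x\in I(1)$ represent $u$. Let $z$ be the value of $x$ on the stream $000\cdots$. For $i\geq1$, let $z_i$ be its value on the stream whose only nonzero symbol is the digit $b_i=1$. These streams represent $u(0)$ and $u(2^{-i})$. Any initial segment of $z$ is already produced from a finite part of $000\cdots$. So a name of $x$ gives us a modulus for $u(2^{-i})\to u(0)$.

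Let $v_i\ge0$ be the term with $i=\langle m,n\rangle$ in the supremum defining $\xi_a(u)$. From $a$, $z_i$ and $z$ alone, compute rationals $v_{i,k}$ within $2^{-k}$ of $v_i$. Put

$$\rho_k=\sup_i\ \max\big(0,\,v_{i,k}-2^{1-k}\big).$$

Then $|\rho_k-\xi_a(u)|\le3\cdot2^{-k}$, and $\rho_k$ depends only on $a$ and $x$.

It remains to compute $\rho_k$. If $m\ge\mu(k)$, then $v_i\le2^{-k}$. If $m<\mu(k)$ and $|u(2^{-i})-u(0)|\le2^{-\mu(k)}$, then $v_i=0$. So from $\mu$ and a name of $x$ we can find $i_0$ such that $v_i\le2^{-k}$ for all $i\ge i_0$. These $i$ contribute $0$ to $\rho_k$, which is therefore a finite maximum.

Apply Lemma 2.3 to the Cauchy name $(\rho_{k+2})_k$. ∎

We state the diagonal argument in a form that can be used again in Section 6.

**Lemma 5.3.** *Let $M$ be closed under the jump, let $\gamma\in M$, and let $G\in I(3)$ be total, with a name computable in $\gamma$. There is no $\gamma$-computable procedure that, from any $\gamma$-computable $a\in A$ and any modulus $\mu\in M$ for $a$, produces a name of a total $j(a,\mu)\in I(2)$ such that:*

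- *(i) the values of $j(a,\mu)$ on total arguments do not depend on $\mu$;*
- *(ii) $G(j(a,\mu))$ represents $\lim a$.*

Here the procedure has oracle access to $a$ and $\mu$.

*Proof.* Suppose there is such a procedure. We first use meets, as in Longo and Moggi [9]. The element $j(a,\mu)\sqcap j(a,\mu')$ has a name in $M$, and it is total by (i). So $G$ maps it to a stream lying below both $G(j(a,\mu))$ and $G(j(a,\mu'))$. Streams are maximal, so $G(j(a,\mu))$ does not depend on $\mu$.

The integer part and first two digits of this stream give a rational within $1/4$ of $\lim a$. Call $a$ *low* if this rational is less than $1/2$, and *high* otherwise. The zero sequence is low, and a sequence with limit at least $1$ is high. The classification can be computed from $\gamma$, $a$ and any modulus for $a$ in $M$.

We construct $a\in A$ by recursion, starting with $a_0=0$. Given $a_0,\dots,a_s$, let $a^{s,l}$ consist of these terms followed by the constant value $a_s+l2^{-s}$. Inductively, $a^{s,0}$ is low, while $a^{s,2^s}$ is high. Let $l_s$ be least such that $a^{s,l_s+1}$ is high, and put

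$$a_{s+1}=a_s+l_s2^{-s}.$$

Then $a^{s+1,0}=a^{s,l_s}$ is low, as required.

The sequences $a^{s,l}$ have moduli that we can compute, so $a$ is computable in $\gamma$. It is nondecreasing and bounded by $1$. It therefore has a modulus $\mu$ computable in $\gamma'$, and $\mu\in M$. This is the only use of closure under the jump.

Let $\nu(k)=\max(\mu(k+1),k+1)$. Then $\nu$ is a modulus for $a$, and also for all the sequences $a^{s,l_s}$ and $a^{s,l_s+1}$. To see this for one of the latter, let $n\ge\nu(k)$. If $n>s$, its $n$-th term equals its limit. If $n\le s$, the difference is at most

$$(\lim a-a_n)+2^{-s}\le2^{-k}.$$

The computation that classifies $a$, using the modulus $\nu$, reads only finitely many terms of $a$. For large $s$, the same computation classifies both $a^{s,l_s}$ and $a^{s,l_s+1}$. But one of these is low and the other is high, a contradiction. ∎

*Proof of Theorem 1.1.* Theorem 4.2 shows that (3) implies (1) and provides the translations. Clearly (1) implies (2).

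Suppose that (2) holds and that $M$ is closed under the jump. Comparing the domains of the functionals, we see that the hierarchies also agree at types 2 and 1. By Lemma 5.1 and (2), $F$ has a representative $G\in I(3)$. Since $F(\xi_a)=\lim a$, Lemma 5.2 supplies the procedure that Lemma 5.3 forbids. So (2) implies (3). ∎

## 6. A functional that depends on set theory

In this section $M=\mathbb N^{\mathbb N}$. By [1], the two hierarchies agree at types 0, 1 and 2, and we write $Ct(k)$ for these types. We will modify $F$ so that its troublesome values are all constructible.

We need one fact from descriptive set theory: *there is a $\Pi^1_1$ set $P\subseteq2^{\mathbb N}\cap L$ such that every constructible element of $\mathbb N^{\mathbb N}$ is computable from a member of $P$.* See Kechris [6]. It follows from uniformizing a $\Pi^1_1$ relation whose projection is $\mathbb N^{\mathbb N}\cap L$, and applying Shoenfield absoluteness.

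Identify a sequence $a$ with the integer sequence $(2^na_n)_n$. The set

$$Q=\{(a,b):a\in A,\ b\in P,\ a\le_Tb\}$$

is $\Pi^1_1$. So there are trees $T(a,b)\subseteq\mathbb N^{<\mathbb N}$ such that $(a,b)\in Q$ exactly when $T(a,b)$ has no infinite branch. Whether $s\in T(a,b)$ is decided computably from $s$ and the first $|s|$ terms of $a$ and $b$.

For $\beta\in\mathbb N^{\mathbb N}$, let $w_\beta$ be the function that vanishes on $(-\infty,1]$, has value $\beta(l)$ at $l+2$, and is linear between consecutive integers. For a finite sequence $s$, let $w_s=w_{s00\cdots}$. Let $w_*(x)=\max(0,-x)$. Let $y(\xi)\in\mathbb R^{\mathbb N}$ list the values of $\xi$ at $\mathbf 0$, at $w_*$, at all $u_{m,n}$ and at all $w_s$.

**Definition 6.1.** Let $a$ be nondecreasing, with $a_0=0$ and $2^na_n\in\mathbb N$, and let $b\in2^{\mathbb N}$. We say that $\xi\in Ct(2)$ *codes* $(a,b)$ if

- (i) $\hat\xi(u_{m,n})=a_n-a_m$ for all $m<n$;
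- (ii) $\hat\xi(w_*)=\sum_i2b(i)3^{-i-1}$;
- (iii) $\xi(w_s)\ge|s|$ for all $s\in T(a,b)$.

These conditions mention only $y(\xi)$. Let $C\subseteq\mathbb R^{\mathbb N}$ be the set of lists that satisfy them for some $(a,b)$.

The set $C$ is effectively closed. Indeed, the existence of $a$ and $b$ satisfying (i) and (ii) is an effectively closed condition. When they exist, they can be computed from the list, and then a failure of (iii) is detected from finite information.

Fix a computable $\lambda:\mathbb R^{\mathbb N}\to[0,1]$ that vanishes exactly on $C$, and write $\lambda(\xi)$ for $\lambda(y(\xi))$. Define

$$S_n(\xi)=\sum_{i<n}\max\big(0,1-i\lambda(\xi)\big)\big(H_{i+1}(\xi)-H_i(\xi)\big),\qquad F^*(\xi)=\lim_nS_n(\xi).$$

Each $S_n(\xi)$ is computable from $y(\xi)$, and $0\le F^*-S_n\le F-H_n$. By Lemmas 5.1 and 2.3, $F^*\in Ct^E(3)$, and $F^*$ has a computable $E$-name.

**Lemma 6.2.** *If $\xi$ codes $(a,b)$, then $(a,b)\in Q$ and $F^*(\xi)=\lim a\in L$.*

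*Proof.* The map $\beta\mapsto\xi(w_\beta)$ is continuous on $\mathbb N^{\mathbb N}$. By (iii), it would be unbounded near any infinite branch of $T(a,b)$. So there is no such branch, and $(a,b)\in Q$. In particular, $a\le_Tb\in L$, so $\lim a\in L$. Finally, $\lambda(\xi)=0$ and $h_n(\xi)=a_n$, so $F^*(\xi)=F(\xi)=\lim a$. ∎

*Proof of Theorem 1.3.* We treat the two directions separately.

*A non-constructible $z$ computes an $I$-name of $F^*$.* Code the graph of $z$ as a set $X\subseteq\mathbb N$, and put $t=1+\sum_{i\in X}4^{-i-1}$. Let $(t_n)_n$ be the sequence of partial sums, which is computable from $z$. Since $t\notin L$, no constructible real is $t$-exceptional.

By Remark 4.3, the functions $\mathbf 0,w_*,u_{m,n},w_s$ have uniformly computable representatives in $I(1)$. Let $x\in I(2)$ represent $\xi$. Applying $x$ to these representatives gives streams for $y(\xi)$ that depend only on $x$.

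Fix $k$. From these streams alone, compute rationals $\lambda_n$ within $2^{-n}$ of $\lambda(\xi)$, and rationals $c_n$ within $2^{-k-n}$ of $S_n(\xi)$. Let $n_0$ be the least $n$ with $n(\lambda_n-2^{-n})>1$, or $\infty$ if there is none. Define

$$a_n=c_{\min(n,n_0)}.$$

There are two cases.

- If $\lambda(\xi)>0$, then $n_0$ is finite and $S_{n_0}(\xi)=F^*(\xi)$. So $\lim a$ is a rational within $2^{-k-n_0}$ of $F^*(\xi)$.
- If $\lambda(\xi)=0$, then $n_0=\infty$ and $\lim a=F^*(\xi)$. This real is constructible by Lemma 6.2.

In both cases, $\lim a$ is not $t$-exceptional.

From a name of $x$ we can compute an $E$-name of $\xi$, by Remark 4.3, and hence a modulus $\mu$ for $(S_n(\xi))_n$. Let $n\ge\max(\mu(l+1),l+2)$. If $n\ge n_0$, then $a_n=\lim a$. Otherwise

$$|a_n-\lim a|\le|a_n-F^*(\xi)|+|F^*(\xi)-\lim a|\le(2^{-n}+2^{-l-1})+2^{-n}\le2^{-l}.$$

So we have a modulus for $a$. By Lemma 4.1, we can compute $b(a,2^{-k})$ with the help of $z$. This rational is within $3\cdot2^{-k}$ of $F^*(\xi)$, and it depends on $x$ but not on the name of $x$. Lemma 2.3 now gives a $z$-computable $I$-name of $F^*$.

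*No $I$-name of $F^*$ is constructible.* Suppose that $G\in I(3)$ represents $F^*$ and has a constructible name. Choose $b\in P$ that computes this name. Let $a\in A$ be computable in $b$. Then $T(a,b)$ has no infinite branch.

Put $\kappa(v)=\max(0,1-3|v|)$ and

$$\eta_a(u)=u(-1)\sum_i2b(i)3^{-i-1}\ +\sum_{s\in T(a,b)}\ \prod_{l<|s|}\kappa\big(u(l+2)-s(l)\big).$$

From streams for the reals $u(l+2)$, we can compute $\beta\in\mathbb N^{\mathbb N}$ such that $|u(l+2)-n|\ge1/3$ for all natural numbers $n\ne\beta(l)$. Only initial segments of $\beta$ contribute to the last sum. Finitely many of them lie in $T(a,b)$, and we can find them all.

Thus $\eta_a(u)$ is computable from $a$, $b$ and streams for the values of $u$ at the integers, without any modulus for $a$. Combining this with Lemmas 5.2 and 2.3, we get a $b$-computable procedure that produces, from $a$ and a modulus $\mu$, a representative of $\xi_a+\eta_a$ whose values on total arguments do not depend on $\mu$.

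We check that $\xi_a+\eta_a$ codes $(a,b)$.

- The functions $u_{m,n}$ vanish at $-1,2,3,\dots$, so $\eta_a(u_{m,n})=\eta_a(\mathbf 0)$. This gives (i).
- The function $w_*$ vanishes on $[0,\infty)$ and has value $1$ at $-1$. This gives (ii).
- For $s\in T(a,b)$, we have $\xi_a(w_s)=0$, and each initial segment of $s$ contributes $1$ to $\eta_a(w_s)$. This gives (iii).

By Lemma 6.2, $F^*(\xi_a+\eta_a)=\lim a$. This contradicts Lemma 5.3 with $\gamma=b$.

We have proved in ZFC that $F^*\in Ct^I(3)$ if and only if a non-constructible real exists. The last assertion of the theorem follows. ∎

## 7. Discussion

The positive result does not rest on the failure of compactness for the computable reals. By the low basis theorem, there are Turing ideals that satisfy weak König's lemma and omit $\emptyset'$. Over all of them the hierarchies coincide, through the same computable translations as in Theorem 1.2.

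The functional $F$ illustrates how the two parts of Theorem 1.1 fit together. A single extensional program for $F$ is total over every ideal. Theorem 4.2 turns it into a stream program that is correct on all hereditarily computable inputs. By Lemma 5.3, no stream program for $F$ is correct over an ideal closed under the jump.

The ideals closed under the jump are the $\omega$-models of $\mathsf{ACA}_0$. Our proofs use external induction and quantification over $M$, so they do not directly answer the following question.

**Problem 7.1.** Is the failure of coincidence, suitably formalized, equivalent to $\mathsf{ACA}_0$ over $\mathsf{RCA}_0$?

The translation from $E$ to $I$ waits for a Specker sequence to come close to its limit, and we have no useful bound on its running time.

**Problem 7.2.** Is there an efficient translation for a natural class of feasible functionals?

Finally, for a computable functional in the full $Ct^E(3)$, membership in $Ct^I(3)$ is a $\Sigma^1_3$ statement. Theorem 1.3 shows that it is not absolute under forcing.

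**Problem 7.3.** Is the set of indices of computable members of the full $Ct^E(3)$ that belong to $Ct^I(3)$ complete $\Sigma^1_3$?
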